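\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[A two-point proof for sigma-2 equations]{A two-point proof of the interior Hessian estimate for sigma-2 equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Qiu's interior $C^{2}$ estimate for $\sigma_{2}(D^{2}u)=f(x,u,Du)$ in $\mathbb{R}^{3}$, by applying the maximum principle once to the first-order Taylor remainder of $u$. The proof works in every dimension and for Lipschitz $f$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns interior second derivative bounds for the equation
\begin{equation}
\sigma_{2}(D^{2}u)=f(x,u,Du)>0,\qquad x\in B_{10}\subset\mathbb{R}^{n},\label{eq:main}
\end{equation}
in which $\sigma_{k}(D^{2}u)$ denotes the $k$-th elementary symmetric function of the eigenvalues of $D^{2}u$.

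For $n=2$ the bound goes back to Heinz \cite{Heinz}. Examples of Pogorelov \cite{Pogorelov} and Urbas \cite{Urbas} rule it out for $\sigma_{k}$ with $k\geq3$. Warren--Yuan \cite{WY} settled the case $n=3$, $f=1$, and Qiu \cite{Qiu} extended their result to $C^{2}$ right-hand sides $f(x,u,Du)$. In higher dimensions the estimate was obtained under convexity hypotheses in \cite{MSY,GQ}, and without them for $n=4$ by Shankar--Yuan \cite{SY} and Fan \cite{Fan}. In 2026, Li--Wu \cite{LW} proved it for $f=1$ in every dimension and indicated an extension to $f\in C^{1,1}$. Chen--Zhou--Zhu \cite{CZZ} then treated H\"older continuous $f(x)$, and Hung--Liu--Trudinger \cite{HLT} treated $f$ that is Dini continuous in $x$ and Lipschitz in $(u,Du)$.

We give a simpler proof of the following theorem.

\begin{thm}\label{thm:main}
Let $n\geq2$, and let $u\in C^{3}(B_{10})$ solve \eqref{eq:main} with $\Delta u>0$. Then
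\begin{equation}
\sup_{B_{1/2}}|D^{2}u|\leq C,
\end{equation}
with $C$ determined by $n$, $\|f\|_{C^{0,1}}$, $\|1/f\|_{L^{\infty}}$ and $\|u\|_{C^{1}}$.
\end{thm}

The norms of $f$ may be taken over the convex set where $x\in B_{10}$ and the other arguments are bounded by $\|u\|_{C^{1}}$. Since the $C^{2}$ norm controls the Lipschitz norm, the case $n=3$ contains the main theorem of \cite{Qiu}. Theorem \ref{thm:main} is itself covered by \cite[Theorem 1.1]{HLT}, so the contribution here is the proof.

We first recall the earlier methods. Qiu combines a Jacobi inequality for $\log\Delta u$, a doubling inequality and a mean value inequality on the gradient graph. Shankar--Yuan and Fan combine doubling with almost everywhere twice differentiability and Savin's small perturbation theorem. Li--Wu solve an auxiliary Dirichlet problem, separate its solution from $u$, and apply the Pogorelov estimate of Chou--Wang \cite{CW}.

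The closest work is \cite{HLT}, which maximizes a weighted second difference of $u$ over collinear triples of points. The introduction of \cite{HLT} also describes a companion paper on $C^{1}$ right-hand sides. There a localized two-point maximum principle is applied to the once-differentiated equation, giving a modulus of continuity for $Du$. We know the companion paper only from this description, and our comparison is with \cite{HLT}, where the dependence on $(u,Du)$ is treated.

Our test function is
\begin{equation}
P(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)-\omega(r)-Lr|y|^{2},\qquad r=|y-x|,\label{eq:P}
\end{equation}
where $\omega(r)/r$ is a logarithm. Its ingredients are known. The use of a concave modulus with a quadratic localization is the method of Ishii--Lions \cite{IL}. The logarithmic profile and the quadratic localization both appear in \cite{HLT}, and $P$ is related to their function by letting two of the three points merge. The Taylor remainder is the analogue for graphs of the quantity in Andrews' noncollapsing argument \cite{Andrews}. For $y=0$ it is, up to a constant, the function $x\cdot Du-u$ used in \cite{GQ,Qiu}.

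Two observations make the proof short. First, we localize in $y$ only. The condition $D_{x}P=0$ then says that $y-x$ is an exact eigenvector of $D^{2}u(x)$, with a known eigenvalue. The linearized operator is therefore diagonal in a frame adapted to the segment, and three one-variable second derivative tests suffice. Second, we put the gain coming from $\omega$ into one entry of the diagonal of $D^{2}u(y)$, after which one Cauchy--Schwarz inequality gives a contradiction. The moving middle point, the reflected variation with its off-diagonal terms, and the separate coercivity estimate of \cite{HLT} are not needed, and we quote no result about elliptic equations.

The argument differentiates the equation once, so it does not reach the H\"older and Dini data of \cite{CZZ,HLT}.

\section{Preliminary Lemmas}

For $\lambda\in\mathbb{R}^{n}$ write $\sigma_{2}^{ii}(\lambda)=\partial\sigma_{2}/\partial\lambda_{i}=\sigma_{1}(\lambda)-\lambda_{i}$, and let $\Gamma_{2}=\{\sigma_{1}>0,\ \sigma_{2}>0\}$. The identity
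\begin{equation}
\sigma_{1}(\lambda)^{2}=|\lambda|^{2}+2\sigma_{2}(\lambda)\label{eq:square}
\end{equation}
gives $|D^{2}u|\leq\Delta u$ for the solutions in Theorem \ref{thm:main}. Hence it is enough to bound $D^{2}u$ from above.

In Sections 2 and 3 we assume that $u\in C^{3}(\overline{B}_{1})$ and $\Delta u>0$, and that $u$ and $g:=\sigma_{2}(D^{2}u)$ satisfy, for some $K\geq1$ and all $x,y\in\overline{B}_{1}$,
\begin{equation}
\begin{gathered}
|Du|\leq K,\qquad K^{-1}\leq g\leq K,\\
|g(y)-g(x)|\leq K\big(|y-x|+|Du(y)-Du(x)|\big).
\end{gathered}\label{eq:hyp}
\end{equation}
These conditions are invariant under rotations. The letter $C$ stands for positive constants that depend only on $n$ and $K$. In particular, they never depend on the parameter $N$ introduced below.

\begin{lem}\label{lem:diff}
If $x\in B_{1}$ and $D^{2}u(x)=\operatorname{diag}(\lambda_{1},\dots,\lambda_{n})$, then
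\begin{equation}
\sum_{i}\sigma_{2}^{ii}(\lambda)\lambda_{i}=2g(x),\qquad\sum_{i}\sigma_{2}^{ii}(\lambda)u_{1ii}(x)\leq K(1+|\lambda_{1}|).
\end{equation}
\end{lem}

\begin{proof}
The first formula is Euler's identity. The second sum equals $\partial_{1}g(x)$. To bound it, divide the last inequality in \eqref{eq:hyp} by $|y-x|$ and let $y\to x$ along $e_{1}$.
\end{proof}

The next lemma is classical. Its last assertion is the quadratic case of G{\aa}rding's inequality \cite{Garding}.

\begin{lem}\label{lem:alg}
For $\lambda,\mu\in\Gamma_{2}$ we have $\sigma_{2}^{ii}(\lambda)>0$ for every $i$, and
\begin{gather}
\sigma_{2}^{11}(\lambda)\big(\sigma_{2}^{11}(\lambda)+2\lambda_{1}\big)\geq2\sigma_{2}(\lambda),\label{eq:lower}\\
\sum_{i}\sigma_{2}^{ii}(\lambda)\mu_{i}\geq2\sqrt{\sigma_{2}(\lambda)\sigma_{2}(\mu)}.\label{eq:garding}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:square}, $\sigma_{1}(\lambda)^{2}-\lambda_{i}^{2}\geq2\sigma_{2}(\lambda)>0$, which gives the first two assertions. Also by \eqref{eq:square}, the vectors $(\lambda,\sqrt{2\sigma_{2}(\lambda)})$ and $(\mu,\sqrt{2\sigma_{2}(\mu)})$ in $\mathbb{R}^{n+1}$ have lengths $\sigma_{1}(\lambda)$ and $\sigma_{1}(\mu)$. The Cauchy--Schwarz inequality for these two vectors is \eqref{eq:garding}.
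\end{proof}

For $N\geq2$ define
\begin{equation}
\omega(r)=\frac{r}{N}\log(1+Mr),\qquad M=Ne^{2KN}.\label{eq:omega}
\end{equation}

\begin{lem}\label{lem:omega}
Suppose that $r>0$ and $\omega(r)<2Kr$, and put $q=\frac{M}{N(1+Mr)}$. Then
\begin{equation}
r<\frac{1}{2},\qquad q>1,\qquad2rq\leq\omega'(r)\leq\frac{2\omega(r)}{r},\qquad\omega''(r)\leq2q,\label{eq:om1}
\end{equation}
and
\begin{equation}
a-\omega''(r)\geq\frac{N}{2}\,rqa\qquad\text{for every }a\geq2q.\label{eq:om2}
\end{equation}
\end{lem}

\begin{proof}
The hypothesis says that $1+Mr<M/N$, so $r<1/N$ and $q>1$. We compute
\[
\omega'=\frac{\omega}{r}+rq,\qquad\omega''=2q-Nrq^{2}.
\]
Moreover $rq\leq\omega/r$, because $\frac{s}{1+s}\leq\log(1+s)$ for $s\geq0$. This proves \eqref{eq:om1}. The difference of the two sides of \eqref{eq:om2} is $(a-2q)(1-\frac{1}{2}Nrq)$, which is nonnegative since $Nrq<1$.
\end{proof}

\section{Two-point inequality}

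The Hessian bound will follow from a one-sided estimate for the Taylor remainder.

\begin{thm}\label{thm:two}
Assume \eqref{eq:hyp}. If $N$ is large enough, depending only on $n$ and $K$, then for all $x,y\in\overline{B}_{1}$,
\begin{equation}
u(y)-u(x)-Du(x)\cdot(y-x)\leq\omega(|y-x|)+8K|y-x|\,|y|^{2}.\label{eq:two}
\end{equation}
\end{thm}

\begin{proof}
Let $P$ be the function \eqref{eq:P} with $L=8K$. Suppose that its maximum over $\overline{B}_{1}\times\overline{B}_{1}$ is positive, and fix a maximum point $(x,y)$. Then $r=|y-x|>0$. The Taylor remainder is at most $2Kr$, so
\begin{equation}
\frac{\omega(r)}{r}+L|y|^{2}<2K.\label{eq:small}
\end{equation}
Thus $|y|<\frac{1}{2}$, and Lemma \ref{lem:omega} applies and gives $r<\frac{1}{2}$. Hence $x$ and $y$ are interior points, and $P$ is $C^{2}$ near $(x,y)$. From now on $q$, $\omega'$ and $\omega''$ are evaluated at this $r$.

\medskip
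\emph{Step 1: first derivatives.} Rotate so that $y-x=re_{1}$, and put $p=\omega'+L|y|^{2}$. The equations $D_{x}P=0$ and $D_{y}P=0$ read
\begin{equation}
r\,D^{2}u(x)e_{1}=pe_{1},\qquad Du(y)-Du(x)=pe_{1}+2Lry.\label{eq:first}
\end{equation}
So $e_{1}$ is an eigenvector of $D^{2}u(x)$. After a rotation fixing $e_{1}$, we have $D^{2}u(x)=\operatorname{diag}(\lambda_{1},\dots,\lambda_{n})$ with $\lambda\in\Gamma_{2}$ and $r\lambda_{1}=p$. The eigenvalues are not assumed to be ordered. By \eqref{eq:om1} and \eqref{eq:small},
\begin{equation}
\lambda_{1}\geq2q+\frac{L|y|^{2}}{r},\qquad r\leq p\leq4K.\label{eq:p}
\end{equation}
The second equation in \eqref{eq:first}, together with \eqref{eq:hyp} and $r\leq p$, gives
\begin{equation}
|g(y)-g(x)|\leq Cp.\label{eq:g}
\end{equation}

\medskip
\emph{Step 2: second derivatives.} Write $b_{i}=u_{ii}(y)$ and $b=(b_{1},\dots,b_{n})$. We move $x$ along $e_{1}$, then both points together along $e_{i}$ with $i\geq2$, and then $y$ along $e_{1}$. In these variations $r$ is affine or constant, and we get
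\begin{align}
0&\geq\partial_{x_{1}}^{2}P=\lambda_{1}-ru_{111}(x)-\omega'',\label{eq:A}\\
0&\geq(\partial_{x_{i}}+\partial_{y_{i}})^{2}P=b_{i}-\lambda_{i}-ru_{1ii}(x)-2Lr\qquad(i\geq2),\label{eq:B}\\
0&\geq\partial_{y_{1}}^{2}P=b_{1}-\omega''-4Ly_{1}-2Lr.\label{eq:C}
\end{align}
Let $F_{i}=\sigma_{2}^{ii}(\lambda)>0$. Multiply \eqref{eq:A} by $F_{1}$ and \eqref{eq:B} by $F_{i}$, and add. Using Lemma \ref{lem:diff} and $\sum_{i\geq2}F_{i}\leq n\sigma_{1}(\lambda)=n(\lambda_{1}+F_{1})$, we find
\[
F_{1}(\lambda_{1}-\omega'')+\sum_{i\geq2}F_{i}(b_{i}-\lambda_{i})\leq K(r+p)+2nL(p+rF_{1}).
\]
Now add $\sum_{i}F_{i}\lambda_{i}=2g(x)$ to both sides. The result is
\begin{equation}
\sum_{i}F_{i}\mu_{i}\leq2g(x)+Cp,\label{eq:trace}
\end{equation}
where
\[
\mu=b+\delta e_{1},\qquad\delta=2\lambda_{1}-\omega''-b_{1}-2nLr.
\]

\medskip
\emph{Step 3: a lower bound for $\sigma_{2}(\mu)$.} Since $4y_{1}\leq|y|^{2}/r+4r$ and $\omega''\leq2q$, the inequalities \eqref{eq:C} and \eqref{eq:p} give $b_{1}\leq\lambda_{1}+6Lr$. Apply \eqref{eq:om2} with $a=\lambda_{1}$, and recall that $r\leq p\leq pq$. For large $N$ we obtain
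\begin{equation}
\delta\geq\lambda_{1}-\omega''-Cr\geq\frac{N}{2}pq-Cpq\geq\frac{N}{4}pq>0.\label{eq:delta}
\end{equation}

The vector $b$ lies in $\Gamma_{2}$, because $\sigma_{1}(b)=\Delta u(y)>0$ and
\[
\sigma_{2}(b)=g(y)+\sum_{i<j}u_{ij}(y)^{2}\geq g(y).
\]
By Lemma \ref{lem:alg}, the number $t=\sigma_{2}^{11}(b)$ is positive and $t(t+2b_{1})\geq2/K$. By \eqref{eq:C} we also have $b_{1}\leq2q+6L\leq Cq$. If $t\leq1$, it follows that $t\geq1/(Cq)$. If $t>1$, the same bound holds because $q>1$. As $\sigma_{2}$ is affine in each variable, \eqref{eq:delta} yields
\begin{equation}
\sigma_{2}(\mu)=\sigma_{2}(b)+\delta t\geq g(y)+\frac{Np}{C}.\label{eq:gain}
\end{equation}
Since also $\sigma_{1}(\mu)=\sigma_{1}(b)+\delta>0$, we have $\mu\in\Gamma_{2}$.

\medskip
\emph{Step 4: the contradiction.} By \eqref{eq:garding} and \eqref{eq:trace},
\[
2\sqrt{g(x)\sigma_{2}(\mu)}\leq2g(x)+Cp.
\]
Square this inequality, and use $g\geq1/K$, $p\leq4K$ and then \eqref{eq:g}:
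\[
\sigma_{2}(\mu)\leq g(x)+Cp\leq g(y)+Cp.
\]
Comparing with \eqref{eq:gain} and dividing by $p>0$, we get $N\leq C$. This is false once $N$ is large in terms of $n$ and $K$. Hence $P\leq0$, which is \eqref{eq:two}.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_{0}\in B_{1/2}$. On $\overline{B}_{1}(x_{0})$, the function $g=f(\cdot,u,Du)$ satisfies
\[
|g(y)-g(x)|\leq\|f\|_{C^{0,1}}\Big((1+\|Du\|_{L^{\infty}})|y-x|+|Du(y)-Du(x)|\Big).
\]
So $u(x_{0}+\cdot)$ satisfies \eqref{eq:hyp}, with $K$ depending only on $\|f\|_{C^{0,1}}$, $\|1/f\|_{L^{\infty}}$ and $\|u\|_{C^{1}}$. Let $N=N(n,K)$ be given by Theorem \ref{thm:two}. In \eqref{eq:two} take $x=0$ and $y=r\xi$, where $|\xi|=1$. Since $\omega(r)\leq e^{2KN}r^{2}$,
\[
u(x_{0}+r\xi)-u(x_{0})-rDu(x_{0})\cdot\xi\leq e^{2KN}r^{2}+8Kr^{3}.
\]
Dividing by $r^{2}$ and letting $r\to0$ gives $u_{\xi\xi}(x_{0})\leq2e^{2KN}$. By \eqref{eq:square},
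\[
|D^{2}u(x_{0})|\leq\Delta u(x_{0})\leq2ne^{2KN}.\qedhere
\]
\end{proof}

\end{document}
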